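\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
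\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spe}{sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Multiplicative Affine Springer Fibers and Haiman Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that multiplicative affine Springer fibers have pure homology, with arbitrary intersection cohomology coefficients and at every parahoric level, for two families of elements of a reductive loop group: absolutely regular elements and elements of Coxeter type. For a constant regular element and the Satake sheaf of any representation $V$ of the dual group, we compute the equivariant homology. It is an explicit module $\cJ_V$, which is Haiman's ideal when $V$ is a suitable symmetric power. We show that the modules $\cJ_V$ are the isotypic components of the coordinate ring of the normalized isospectral commuting variety of the dual group. For an element of Coxeter type, the homology is the space of Weyl group invariant generators of $\cJ_V$.
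\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the homology of multiplicative affine Springer fibers, also called Kottwitz--Viehmann varieties or affine Lusztig varieties \cite{KV,Lus,He}. These spaces geometrize the orbital integrals of arbitrary Hecke functions, in the way that ordinary affine Springer fibers geometrize those of the unit. Earlier work has concentrated on their dimensions and irreducible components \cite{Chi,He}. We study their homology in all degrees and relate it to commuting pairs in the Langlands dual group.

Put $\cK=\C((\varpi))$ and $\cO=\C[[\varpi]]$. For $\gamma\in\mathfrak{gl}_n(\cK)$, the affine Springer fiber $\Sp_\gamma$ parametrizes $\gamma$-stable lattices in $\cK^n$. Turner \cite{Turner} takes $\gamma=\diag(z_1\varpi^{d_1},\dots,z_n\varpi^{d_n})$ with distinct $z_i\in\C^*$. Assuming equivariant formality, he identifies $H_*^T(\Sp_\gamma)$ with the generalized Haiman ideal
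\begin{equation}\label{eq: Turner}
\bigcap_{i<j}(x_i-x_j,\,y_i-y_j)^{\min(d_i,d_j)}\subseteq\C[x_1^{\pm},\dots,x_n^{\pm},y_1,\dots,y_n].
\end{equation}
When all $d_i$ are equal, the assumption holds by the purity theorem of Goresky, Kottwitz and MacPherson \cite{GKM purity}, and the identification is due to Kivinen \cite{Kivinen}. There is reason for caution beyond the equivalued case: on the link homology side, Su \cite{Su} has found odd classes for a plane branch with two Puiseux pairs. We extend the equivalued theory in another direction, suggested by the following example.

\begin{example}\label{ex: Sym}
Let $s=\diag(z_1,\dots,z_n)$. The lattice $g\cO^n$ lies in $\Sp_{\varpi^ds}$ exactly when $g^{-1}sg\,\cO^n\subseteq\varpi^{-d}\cO^n$. This says that $g^{-1}sg$ lies in the Schubert variety attached to the representation $V=\Sym^{nd}(\C^n)\otimes\det^{-d}$. That Schubert variety is rationally smooth, so the Satake sheaf $\cS_V$ is a shifted constant sheaf. The exponent $d$ in Haiman's ideal can therefore be read as a choice of representation.
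\end{example}

Now let $G$ be any connected reductive group over $\C$, with maximal torus $T$ of dimension $r$. Let $P\subseteq G(\cK)$ be a parahoric subgroup and $\cF$ a $P$-equivariant complex on $\Fl_P=G(\cK)/P$. For $\gamma\in G(\cK)$, we write $H_*(\gamma;\cF)$ for the homology of $\Fl_P$ with coefficients in the pullback of $\cF$ under $g\mapsto g^{-1}\gamma g$ (Definition \ref{def: homology}). If $\cF$ is the dualizing complex of the closure of $PwP/P$, this is the homology of the multiplicative affine Springer fiber
$$\{gP: g^{-1}\gamma g\in\overline{PwP}\}.$$

\subsection{Pavings and Purity}

We treat two families of elements. Let $I^+$ be the pro-unipotent radical of the standard Iwahori subgroup $I$.

\begin{defn}\label{def: elements}
An element $\gamma\in G(\cK)$ is \emph{absolutely regular} if the characteristic polynomial of $\Ad\gamma$ has coefficients in $\cO$, and its reduction modulo $\varpi$ has $1$ as a root of multiplicity exactly $r$. When the root system of $G$ is irreducible, $\gamma$ is of \emph{Coxeter type} if it is conjugate to an element of $I^+$ whose component in every simple affine root group is nontrivial.
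\end{defn}

The first condition says that $\gamma$ is regular semisimple and that $\alpha(\gamma)$ and $1-\alpha(\gamma)$ have valuation zero for all roots $\alpha$ of its centralizer. It holds for every $s\in T(\C)$ that is \emph{regular}, meaning that $\alpha(s)\neq1$ for all $\alpha$. In $\GL_n$, an example of Coxeter type is $1+\pi$, where $\pi$ is the companion matrix of $\lambda^n-\varpi$. With the coefficients of Example \ref{ex: Sym}, the elements $s$ and $1+\pi$ give the affine Springer fibers of the torus links $T(n,nd)$ and $T(n,nd+1)$.

\begin{thm}\label{thm: intro purity}
Let $\gamma$ be absolutely regular or of Coxeter type. Let $\cF$ be the intersection complex of an $m$-dimensional $P$-orbit closure in $\Fl_P$, for any parahoric $P$. Then $H_i(\gamma;\cF)$ is pure of Tate type, and it vanishes unless $i\equiv m \pmod 2$.
\end{thm}

This follows from an explicit decomposition of the Bott--Samelson versions of these spaces (Theorem \ref{thm: paving}), which is an affine paving in the absolutely regular case. As in \cite{GKM purity}, the pieces are cut out by Iwahori orbits. See \cite{BHL} for the analogous varieties in finite flag varieties.

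One case of Theorem \ref{thm: intro purity} can also be deduced from \cite{GKM purity}. If $G=\GL_n$, $P=G(\cO)$, and $\gamma$ is absolutely regular, one can rescale $\gamma$ and exchange the roles of $\gamma$ and $\varpi$. This leads to the ordinary affine Springer fibers studied in \cite{BHM}. We know of no such reduction in general.

\subsection{Haiman Modules}

Let $\Lambda$ be the cocharacter lattice of $T$, and put
$$S=H_T^*(pt)=\C[\ft],\qquad R=S\otimes\C[\Lambda].$$
A root $\alpha$ gives a linear form $y_\alpha\in S$, an ideal $\fp_\alpha=(y_\alpha,\,1-x^{\alpha^\vee})\subseteq R$, and a root vector $e_\alpha$ of weight $\alpha^\vee$ in the Lie algebra of the dual group $\check G$.

\begin{defn}
Let $V$ be a finite-dimensional representation of $\check G$ with zero weight space $V_0$. Its \emph{Haiman module} is
$$\cJ_V=\{f\in R\otimes V_0:\ e_\alpha^kf\in\fp_\alpha^k\otimes V\text{ for all roots }\alpha\text{ and all }k\geq1\}.$$
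\end{defn}

In Example \ref{ex: Sym}, the space $V_0$ is a line, and $e_\alpha^kV_0\neq0$ exactly for $k\leq d$. So $\cJ_V$ is the ideal \eqref{eq: Turner} with all $d_i=d$.

\begin{thm}\label{thm: intro J}
For every regular $s\in T(\C)$ and every $V$, there is a natural isomorphism of graded $R$-modules
$$H_*^T(s;\cS_V)\cong\cJ_V.$$
This module is free over $S$, and $H_*(s;\cS_V)\cong\cJ_V/(\mathbf y)\cJ_V$.
\end{thm}

Here $(\mathbf y)$ is the homogeneous maximal ideal of $S$. Homological degree $-2j$ corresponds to polynomial degree $j$ in $S$.

\subsection{The Isospectral Commuting Variety}

Identify $\ft$ with the Lie algebra of the dual torus $\check T$ by a form invariant under the Weyl group $W$, so that $R=\C[\check T\times\ft]$. Let $\fX$ be the normalization of the closure of
$$\{(g,\xi,x,y)\in\check G\times\check\fg\times\check T\times\ft:\ (g,\xi)\text{ is conjugate to }(x,y)\}.$$
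This is the normalized isospectral commuting variety, with one of the two commuting elements taken in the group.

\begin{thm}\label{thm: intro X}
For every $V$ we have $\Mor_{\check G}(\fX,V)\cong\cJ_V$. Consequently
$$\C[\fX]\cong\bigoplus_{V\ \mathrm{irreducible}}H_*^T(s;\cS_V)\otimes V^*$$
as algebras, where the product on the right comes from the multiplication maps $\cJ_V\otimes\cJ_{V'}\to\cJ_{V\otimes V'}$.
\end{thm}

This explains why Haiman's ideals occur in Springer theory: Kivinen's theorem for $\GL_n$ is one family of isotypic components of Theorem \ref{thm: intro X}. Other components give the sections of all Schur functors of the tautological bundle on the isospectral Hilbert scheme, including Haiman's polygraph rings (Corollary \ref{cor: tautological}).

Theorems \ref{thm: intro J} and \ref{thm: intro X} are two-variable counterparts of the description of costalks of Satake sheaves by Ginzburg and Riche \cite{GR}, and of the restriction theorem of Khoroshkin, Nazarov and Vinberg \cite{KNV}. A connection between affine Springer theory and commuting pairs is expected from \cite{BZNP,GKO}. For pairs in $\check\fg\times\check\fg$, freeness over $S$ also follows from Ginzburg's Cohen--Macaulayness theorem \cite{Ginzburg}, which we do not use.

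\subsection{Generators and Catalan Numbers}

Gorsky and Turner \cite[Appendix]{Turner} expect generators of Haiman ideals to be given by cells. For Haiman modules we prove a statement of this kind. Let $\fm\subseteq R$ be the ideal of the point $(1,0)$, and let $W$ act diagonally on $R\otimes V_0$.

\begin{thm}\label{thm: intro Cox}
Let $\gamma$ be of Coxeter type. For every $V$, the part of $H_*(\gamma;\cS_V)$ supported on any one connected component of the affine Grassmannian is isomorphic, as a graded vector space, to $(\cJ_V/\fm\cJ_V)^W$.
\end{thm}

In Example \ref{ex: Sym}, this is Haiman's $(q,t)$-Fuss--Catalan module \cite{Haiman2}. Its relation to lattice coinvariants of affine Springer homology goes back to \cite{Kivinen,BL}. For general $V$ it is again bigraded, with character symmetric in $q$ and $t$ (Corollary \ref{cor: symmetric}).

\begin{rem}
Turner's matrices with unequal $d_i$ belong to neither of our two families, and his conjectures about them are not settled here.
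\end{rem}

\section{Background}

Homology has coefficients in $\C$. Parahoric subgroups are assumed to contain $I$, and $\Gr=G(\cK)/G(\cO)$. We write $\fii$ and $\fii^+$ for the Lie algebras of $I$ and $I^+$. An affine root $a=\alpha+k$ has root space $\fg_a=\fg_\alpha\varpi^k$ and root group $U_a$.

Every $I$-orbit in $\Fl_P$ contains a unique $T$-fixed point $v$. We denote the orbit by $O_v$ and its dimension by $\ell(v)$. The point $v$ determines a facet of the standard apartment, and $U_a$ fixes $v$ if and only if $a\geq0$ on this facet. We abbreviate this condition to $a(v)\geq0$.

Let $\nu$ be a rational point of the base alcove at which each simple affine root takes the value $1/h$, where $h$ is the Coxeter number of its simple factor. Choose $N>0$ with $N\nu\in\Lambda$, and let $\C^*$ act on $G(\cK)$ and $\Fl_P$ by
$$z\cdot g(\varpi)=z^{N\nu}g(z^N\varpi)z^{-N\nu}.$$
The weight on $\fg_a$ is $Na(\nu)$, so all weights on $\fii^+$ are positive.

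We call a smooth affine $\C^*$-variety a \emph{cone} if the action contracts it to one fixed point. Examples are the orbits $O_v$, and the finite-dimensional quotients of $I^+$ by the terms of its weight filtration.

\begin{lemma}\label{lem: cone}
A cone is equivariantly isomorphic to its tangent space at the fixed point. If an equivariant map of cones has surjective differential at the fixed point, then all of its fibers are affine spaces.
\end{lemma}

\begin{proof}
Homogeneous lifts of a basis of the cotangent space generate the coordinate ring, by the graded Nakayama lemma. Their number equals the dimension, so they are coordinates. In the second statement, the pullbacks of coordinates on the target can be taken as part of such a system on the source. The map is then a coordinate projection.
\end{proof}

\begin{defn}\label{def: homology}
Let $\cF$ be a $P$-equivariant constructible complex on $\Fl_P$ supported on finitely many orbits. It extends to a $G(\cK)$-equivariant complex $\widetilde\cF$ on $\Fl_P\times\Fl_P$ with restriction $\cF$ to $\{1\}\times\Fl_P$. Let $\phi_\gamma^*\cF$ be the pullback of $\widetilde\cF$ under $c\mapsto(c,\gamma c)$. On a projective subvariety $X\subseteq\Fl_P$, put $\phi_\gamma^!\cF=\DD_X(\phi_\gamma^*\DD\cF|_X)$, where $\DD$ is Verdier duality. We define
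$$H_i(\gamma;\cF)=\varinjlim_X H^{-i}(X,\phi_\gamma^!\cF).$$
If $\gamma$ commutes with $T$, the same formula with $T$-stable $X$ and equivariant cohomology defines $H_i^T(\gamma;\cF)$.
\end{defn}

These groups are covariant in $\cF$. Translation by $g$ gives an isomorphism $H_*(\gamma;\cF)\cong H_*(g\gamma g^{-1};\cF)$. In particular, for $s\in T(\C)$ the translations by $\varpi^\lambda$ make $H_*^T(s;\cF)$ an $R$-module.

We use three known results.

\begin{fact}[Localization, \cite{GKM}]\label{fact: localization}
Let $i:Z'\to Z$ be a closed embedding of $T$-varieties and $\cG$ an equivariant constructible complex on $Z$. Suppose that the stabilizer of each point of $Z\setminus Z'$ lies in the kernel of one of the nonzero characters $\chi_1,\dots,\chi_m$. Then $H_T^*(Z',i^!\cG)\to H_T^*(Z,\cG)$ becomes an isomorphism after inverting the $\chi_j$.
\end{fact}

For a standard Levi subgroup $L$, let $Q$ be the parabolic with Levi $L$ that contains the opposite Borel subgroup. Consider the maps $j:\Gr_Q\to\Gr$ and $q:\Gr_Q\to\Gr_L$, and the inclusion $i_L:\Gr_L\to\Gr$. Put $\Res_L=q_*j^!$. The closed embedding $\Gr_L\subseteq\Gr_Q$ gives a natural map $i_L^!\to\Res_L$.

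\begin{fact}[Geometric Satake, \cite{MV,BR}]\label{fact: Satake}
The functor $V\mapsto\cS_V$ is a tensor equivalence from representations of $\check G$ to $G(\cO)$-equivariant perverse sheaves on $\Gr$. The irreducible representation of highest weight $\lambda$ goes to the intersection complex of the orbit of $\varpi^\lambda$. The complex $\Res_L\cS_V$ is the Satake sheaf of $V|_{\check L}$, up to a shift on each component that is zero on the neutral component. These identifications are transitive for $T\subseteq L\subseteq G$.
\end{fact}

\begin{thm}[Kivinen \cite{Kivinen}]\label{thm: Kivinen}
Let $L$ have semisimple rank one, with root $\alpha$, and let $z\in\ft$ satisfy $\alpha(z)\neq0$. Localization to the fixed points identifies the equivariant homology of $\Sp_{\varpi^kz}\subseteq\Gr_L$ with $y_\alpha^{-k}\fp_\alpha^k\subseteq\Frac(S)\otimes\C[\Lambda]$.
\end{thm}

\section{Pavings of Bott--Samelson Fibers}\label{sec: paving}

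A \emph{Bott--Samelson datum} is a sequence of parahorics $P_0,\dots,P_k$, in which one of any two neighbors contains the other, together with an element $\omega\in N_G(T)\varpi^\Lambda$ that normalizes $I$ and satisfies $P_k=\omega P_0\omega^{-1}$. A \emph{gallery} is a sequence of points $c_i\in\Fl_{P_i}$ in which one of any two neighbors projects to the other. Let $\Gamma$ be the space of galleries, and put
$$Y(\gamma)=\{c\in\Gamma:\ c_k\omega=\gamma c_0\}.$$

The space $\Gamma$ is the disjoint union of the strata
$$\Gamma_\delta=\{c\in\Gamma: c_i\in O_{v_i}\text{ for all }i\},$$
where $\delta=(v_0,\dots,v_k)$ runs over the $T$-fixed galleries. We order these by the product of the closure orders on orbits. Every $\delta$ has finitely many predecessors, and the strata in a finite lower set form a projective variety. Define
$$Z_\delta(\gamma)=Y(\gamma)\cap\Gamma_\delta,\qquad d(\delta)=\sum_{i=1}^k\max\bigl(0,\ell(v_i)-\ell(v_{i-1})\bigr).$$
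We call $\delta$ \emph{admissible} if for each simple affine root $a$ there is an $i$ with $a(v_i)\geq0$.

\begin{thm}\label{thm: paving}
Fix a Bott--Samelson datum.
\begin{enumerate}
\item An absolutely regular element is conjugate to some $\gamma\in I^+\gamma_0$, where $\gamma_0\in N_G(T)\varpi^\Lambda$ normalizes $I$. For this $\gamma$, we have $Z_\delta(\gamma)\cong\A^{d(\delta)}$ if $v_k\omega=\gamma_0v_0$. Otherwise $Z_\delta(\gamma)$ is empty.
\item Let $\gamma\in I^+$ have nontrivial component in every simple affine root group. If $v_k\omega=v_0$ and $\delta$ is admissible, then $Z_\delta(\gamma)\times\A^m\cong\A^{m+d(\delta)}$ for some $m$. Otherwise $Z_\delta(\gamma)$ is empty.
\end{enumerate}
\end{thm}

The proof has three steps.
\begin{enumerate}
\item Show that each $\Gamma_\delta$ is a cone.
\item Show that conjugating by $I^+$ makes the equation $c_k\omega=\gamma c_0$ transverse. In the Coxeter case this holds apart from the equations of lowest weight.
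\item In the Coxeter case, observe that the equations of lowest weight are linear.
\end{enumerate}

\begin{lemma}
The stratum $\Gamma_\delta$ is a cone of dimension $\ell(v_0)+d(\delta)$.
\end{lemma}

\begin{proof}
It is closed and $\C^*$-stable in $\prod_iO_{v_i}$, so only smoothness and the dimension need proof. Choose $c_0,c_1,\dots$ in turn. If $P_{i-1}\subseteq P_i$, then $c_i$ is determined and $\ell(v_i)\leq\ell(v_{i-1})$. If $P_i\subseteq P_{i-1}$, the choice of $c_i$ is a base change of $O_{v_i}\to O_{v_{i-1}}$. This map of $I$-orbits is smooth of relative dimension $\ell(v_i)-\ell(v_{i-1})$.
\end{proof}

For a $T$-fixed point $v$, let $\fii^+_v$ be the Lie algebra of its stabilizer in $I^+$. It has finite codimension in $\fii^+$ and contains $\varpi\ft[[\varpi]]$. The tangent space of $O_v$ at $v$ is $\fii^+/\fii_v^+$.

\subsection{Absolutely Regular Elements}

Let $\gamma$ be absolutely regular. Then $\Ad\gamma$ generates a bounded group, so $\gamma$ fixes a point of the Bruhat--Tits building of the adjoint group and normalizes a parahoric subgroup \cite{Tits}. The induced automorphism of the reductive quotient preserves a Borel subgroup \cite[Theorem 7.2]{Steinberg}. After conjugation, $\gamma$ therefore normalizes $I$, and so lies in a coset $I^+\gamma_0$ as in the theorem.

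Put $\theta=\Ad\gamma_0$. It permutes the simple affine roots, so it preserves $\C^*$-weights. Hence $z\cdot\gamma_0$ differs from $\gamma_0$ by a central element of $G(\C)$, and the actions of $\gamma_0$ and $\C^*$ on $\Fl_P$ commute.

\begin{lemma}\label{lem: key}
For every $T$-fixed point $v$, we have $(\theta-1)\fii^++\fii_v^+=\fii^+$.
\end{lemma}

\begin{proof}
The group $I^+$ acts trivially on the graded pieces of the weight filtration of $\fii/\varpi\fii$. So the characteristic polynomials of $\theta$ and $\Ad\gamma$ agree modulo $\varpi$, and the generalized $1$-eigenspace of $\theta$ in $\fg(\cK)$ has dimension at most $r$. This space is the Lie algebra of the centralizer of the semisimple part of $\gamma_0$. It is therefore a Cartan subalgebra, and any two $\theta$-fixed vectors commute.

We must show that $\fg_a$ lies in $(\theta-1)\fii^++\fii_v^+$ for each positive affine root $a$. The $\theta$-orbit $a_1,\dots,a_m$ of $a$ is finite, since $\theta$ preserves weights. The spaces $\fg_{a_i}$ all have the same image modulo $(\theta-1)\fii^+$. So we are done if $a_i(v)\geq0$ for some $i$.

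Otherwise $\sum a_i$ is positive at $\nu$ and negative at $v$, so its linear part $\sigma$ is nonzero. Let $H\in\ft$ be dual to $\sigma$ under a $W$-invariant form that is positive definite on $\Lambda$. Then $\theta H=H$, and $H$ acts on $\bigoplus_i\fg_{a_i}$ by the nonzero scalar $\sigma(H)/m$. By the first paragraph, this sum contains no nonzero $\theta$-fixed vector. So $\theta-1$ is invertible on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: paving}(1)]
Since $\gamma$ normalizes $I$, it maps $O_{v_0}$ isomorphically to $O_v$, where $v=\gamma_0v_0$. So $Z_\delta(\gamma)$ is empty unless $v_k\omega=v$. Assume that this equality holds.

Identify $O_v$ with its tangent space by Lemma \ref{lem: cone}. Let $U$ be a quotient of $I^+$ by a deep term of the weight filtration, through which $I^+$ acts on $O_v$. The map
$$f:U\times\Gamma_\delta\to U\times O_v,\qquad f(u,c)=(u,\ u\gamma_0c_0-c_k\omega)$$
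is an equivariant map of cones. An element $\xi\in\fii^+$ gives a tangent vector $\xi\cdot\delta$ to $\Gamma_\delta$, and at the fixed point
$$df(0,\xi\cdot\delta)=\bigl(0,(\theta\xi-\xi)\cdot v\bigr).$$
By Lemma \ref{lem: key}, the differential is surjective. Now $Z_\delta(\gamma)$ is the fiber of $f$ over $(\gamma\gamma_0^{-1},0)$. By Lemma \ref{lem: cone}, it is an affine space of dimension $\dim\Gamma_\delta-\ell(v_0)=d(\delta)$.
\end{proof}

\subsection{Elements of Coxeter Type}

A gallery stays in one connected component of the loop group. So if $\gamma\in I$ and $Y(\gamma)$ is nonempty, then $\omega\in T$. In this subsection we take $\omega=1$ and $v_k=v_0=v$.

For a simple affine root $a$, let $P_a$ be the corresponding minimal parahoric. Let $n_a\in P_a\cap N_G(T)\varpi^\Lambda$ represent the reflection in $a$, and let $o$ be the base point of $P_a/I\cong\PP^1$.

\begin{lemma}\label{lem: wall}
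Suppose that $a(v_i)<0$ for all $i$, and put $\delta'=n_a\delta$. Then $\Sigma=\Gamma_\delta\cup\Gamma_{\delta'}$ is $P_a$-stable, and there is a $P_a$-equivariant map $\rho:\Sigma\to\PP^1$ with $\rho^{-1}(o)=\Gamma_{\delta'}$. If $u\in I$ and $c\in\Sigma\cap Y(u)$, then $u$ fixes $\rho(c)$.
\end{lemma}

\begin{proof}
Since $a(n_av_i)>0$, the stabilizer of $n_av_i$ in $P_a$ lies in $I$. This gives an equivariant map from $P_av_i=O_{v_i}\cup O_{n_av_i}$ to $\PP^1$, with fiber $O_{n_av_i}$ over $o$. These maps commute with the projections between neighboring flag varieties, because they do so at the points $n_av_i$. Hence all terms of a gallery in $\prod_iP_av_i$ have the same image $\rho(c)$. Such a gallery lies in $\Gamma_{\delta'}$ if $\rho(c)=o$, and in $\Gamma_\delta$ otherwise. The last claim follows from $c_k=uc_0$.
\end{proof}

Rescale the weights so that the simple affine roots have weight $1$. Let $\fg(j)$ be the weight $j$ part of the loop algebra, and let $I^+=I_1\supseteq I_2\supseteq\cdots$ be the weight filtration. The image $E$ of $\gamma$ in $\fg(1)$ is a cyclic element, so it is regular semisimple in $\fg(\cK)$ \cite{Kostant}. The next argument is the one used in \cite{GKM purity}.

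\begin{lemma}\label{lem: cyclic}
For $j\geq2$, we have $[\fg(j-1),E]+(\fg(j)\cap\fii_v^+)=\fg(j)$.
\end{lemma}

\begin{proof}
An invariant form on $\fg$ identifies $\fg(j)^*$ with $\fg(-j)$. Suppose that $\psi\in\fg(-j)$ annihilates the left side. Then $\psi$ commutes with $E$, so it is semisimple. Also $\psi$ is a sum of root vectors for affine roots $b$ with $b(\nu)<0<b(v)$. The linear parts of these roots lie in an open half-space, so $\psi$ is nilpotent. Thus $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: paving}(2)]
For each $a$, the only fixed point of $\gamma$ on $P_a/I$ is $o$. By Lemma \ref{lem: wall}, $Z_\delta(\gamma)$ is empty if $\delta$ is not admissible. Assume that $\delta$ is admissible.

Let $U=I^+/I_M$, where $I_M$ acts trivially on $\Gamma_\delta$, and put
$$\cZ=\{(u,c)\in U\times\Gamma_\delta:\ uc_0=c_k\}.$$
Choose a section $\tau:O_v\to U$ of the orbit map. Then $(u,c)\mapsto(\tau(c_k)^{-1}u\tau(c_0),c)$ identifies $\cZ$ with $\Stab_U(v)\times\Gamma_\delta$. So $\cZ$ is a cone of dimension $\dim U+d(\delta)$.

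Let $\chi:\cZ\to\fg(1)$ send $(u,c)$ to the image of $u$. Its components have the smallest positive weight, so $\chi$ is linear in homogeneous coordinates. Given a simple affine root $a$, choose $i$ with $a(v_i)\geq0$. For $u\in U_a$, the gallery
$$c=(v_0,\dots,v_i=uv_i,\,uv_{i+1},\dots,uv_k)$$
gives a point $(u,c)\in\cZ$. Hence $\chi$ is surjective, and $\chi^{-1}(E)$ is an affine space.

Let $\cZ_j\subseteq\cZ$ be defined by $u\in\gamma I_j$. Then $\cZ_2=\chi^{-1}(E)$ and $\cZ_M=Z_\delta(\gamma)$. It remains to prove that $\cZ_j\cong\fg(j)\times\cZ_{j+1}$ for $2\leq j<M$.

By Lemma \ref{lem: cyclic}, there are subspaces $A\subseteq\fg(j-1)$ and $B\subseteq\fg(j)\cap\fii_v^+$ such that $(\xi,\eta)\mapsto[\xi,E]+\eta$ is an isomorphism $A\times B\to\fg(j)$. Define $A\times B\times\cZ_{j+1}\to\cZ_j$ by
$$(\xi,\eta,u,c)\mapsto(u',c')=\bigl(e^\xi\,u\,\tau(c_0)e^\eta\tau(c_0)^{-1}e^{-\xi},\ e^\xi c\bigr).$$
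We have $u'c_0'=c_k'$, because $\tau(c_0)e^\eta\tau(c_0)^{-1}$ fixes $c_0$. The class of $\gamma^{-1}u'$ in $I_j/I_{j+1}$ is $[\xi,E]+\eta$. So from $(u',c')$ we recover algebraically first $(\xi,\eta)$, then $c$, and then $u$. The map is therefore an isomorphism.
\end{proof}

\subsection{Purity}

Let $\Gamma^0$ be the variety of galleries with $c_0=1$. It is a smooth projective $P_0$-variety. Let $\cF_\Gamma$ be the pushforward of its dualizing complex under $c\mapsto c_k\omega$. By proper base change, $\phi_\gamma^!\cF_\Gamma$ is the pushforward of the dualizing complex of $Y(\gamma)$ under $c\mapsto c_0$. In particular,
\begin{equation}\label{eq: base change}
H_*(\gamma;\cF_\Gamma)=H_*(Y(\gamma)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: intro purity}]
Let the orbit be $PwP/P$, and write $w=s_{a_1}\cdots s_{a_l}\omega$ as a reduced word, with $\omega$ of length zero. Take the datum
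$$P\supseteq I\subseteq P_{a_1}\supseteq I\subseteq\cdots\subseteq P_{a_l}\supseteq I\subseteq\omega P\omega^{-1}.$$
Then $\Gamma^0$ maps onto the orbit closure. By the decomposition theorem, $\cF[m]$ is a direct summand of $\cF_\Gamma$. This holds equivariantly, and up to a Tate twist it holds for mixed Hodge modules.

By Theorem \ref{thm: paving}, each nonempty $Z_\delta(\gamma)$ has the Borel--Moore homology and Hodge structure of an affine space. So $H_*(Y(\gamma))$ is even and pure of Tate type. The theorem follows from \eqref{eq: base change}.
\end{proof}

\begin{cor}\label{cor: free}
Let $s\in T(\C)$ be regular. Then $H_*^T(s;\cS_V)$ is a free $S$-module, and its reduction modulo $(\mathbf y)$ is $H_*(s;\cS_V)$. The equivariant homology of any closed union of $I$-orbits in $\Gr$, with the same coefficients, embeds in $H_*^T(s;\cS_V)$ with torsion-free cokernel.
\end{cor}

\begin{proof}
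The cells of $Y(s)$ are $T$-stable. So the equivariant homology of a closed union of cells is free, with one generator for each cell. It reduces to ordinary homology modulo $(\mathbf y)$, and inclusions of such unions induce injections with free cokernel. For finite unions, these properties pass to graded direct summands, because finitely generated graded projective $S$-modules are free. Now take the limit.
\end{proof}

\section{Equivariant Homology and Haiman Modules}\label{sec: homology}

In this section we prove Theorem \ref{thm: intro J}. Write $H_V(s)=H_*^T(s;\cS_V)$. We follow the pattern of \cite{GKM unramified,Kivinen,Turner}:
\begin{enumerate}
\item embed $H_V(s)$ in $\Frac(S)\otimes\C[\Lambda]\otimes V_0$ using the fixed points;
\item compute the image near each root hyperplane, using a Levi subgroup of semisimple rank one;
\item intersect the answers, using freeness.
\end{enumerate}
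The additional work is to keep track of the coefficient sheaf. The theorem is immediate for a torus, so we assume that $G$ has roots.

The $T$-fixed points of $\Gr$ are the $\varpi^\lambda$. The costalk of $\phi_s^!\cS_V$ at each of them is identified, by translation, with
$$N_V=H_T^*(i_0^!\cS_V),$$
where $i_0$ is the inclusion of the base point. The map $i_T^!\to\Res_T$ gives a map of graded modules
$$\kappa:N_V\to S\otimes V_0.$$
Each $I$-orbit in $\Gr$ is a representation of $T$ whose weights are roots. By Fact \ref{fact: localization}, both $\kappa$ and the map $\C[\Lambda]\otimes N_V\to H_V(s)$ become isomorphisms after inverting the roots. Since $H_V(s)$ is free over $S$, we obtain an $R$-linear embedding
$$\iota:H_V(s)\hookrightarrow\Frac(S)\otimes\C[\Lambda]\otimes V_0,$$
which preserves degrees and is natural in $V$.

For a root $\alpha$, let $S_\alpha$ be obtained from $S$ by inverting all $y_\beta$ with $\beta\neq\pm\alpha$. Let $L_\alpha$ be the Levi subgroup with roots $\pm\alpha$. Decompose $V$ into irreducible $\check L_\alpha$-modules $U$. If $U_0\neq0$, then $U$ has highest weight $k(U)\alpha^\vee$ for an integer $k(U)\geq0$, the space $U_0$ is a line, and $e_\alpha^kU_0\neq0$ exactly for $k\leq k(U)$. So the conditions indexed by $\alpha$ in the definition of $\cJ_V$ cut out the submodule
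\begin{equation}\label{eq: J alpha}
\cJ_V^\alpha=\bigoplus_{U}\fp_\alpha^{k(U)}\otimes U_0.
\end{equation}

\begin{lemma}\label{lem: intersect}
We have $\bigcap_\alpha S_\alpha\cdot\cJ_V^\alpha=\cJ_V$.
\end{lemma}

\begin{proof}
Since $\bigcap_\alpha S_\alpha=S$, the left side lies in $R\otimes V_0$. The module $R/\fp_\alpha^k$ is filtered by copies of $R/\fp_\alpha$, which is free over $S/(y_\alpha)$. So it has no $y_\beta$-torsion for $\beta\neq\pm\alpha$. Hence $(S_\alpha\cdot\cJ_V^\alpha)\cap(R\otimes V_0)=\cJ_V^\alpha$.
\end{proof}

The group $N_G(T)$ acts on $N_V$ through $W$, and $W$ acts diagonally on $S\otimes V_0$.

\begin{lemma}\label{lem: rank one}
If $G$ has semisimple rank one, then $\iota(H_V(s))=\cJ_V$ and $\kappa$ is $W$-equivariant.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible. If $V_0=0$, then $\cS_V$ is supported away from the neutral component, and both sides vanish. Otherwise $V$ has highest weight $k\alpha^\vee$. Its Schubert variety has dimension $2k$ and is rationally smooth. So $\cS_V$ is the dualizing complex of this variety, shifted by $[-2k]$, and $H_V(s)$ is the shifted equivariant homology of the support $X_k$ of $\phi_s^!\cS_V$.

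We claim that $X_k=\Sp_{\varpi^kz}$, with $z$ as in Theorem \ref{thm: Kivinen}. Both spaces are $\Lambda$-stable, so we can compare them on the neutral component $\Gr_{\SL_2}$. There $s$ acts on lattices as $\diag(\alpha(s),1)$, and $X_k$ is given by $s\cL\subseteq\varpi^{-k}\cL$. Since $\alpha(s)\neq1$, both spaces consist of the lattices stable under $\diag(\varpi^k,0)$.

The module $N_V$ is freely generated by the class of the base point, in cohomological degree $2k$. Since $\kappa$ preserves degrees and is invertible away from $y_\alpha=0$, it sends this generator to $y_\alpha^ku_0$ for some nonzero $u_0\in V_0$. Theorem \ref{thm: Kivinen} now gives $\iota(H_V(s))=\fp_\alpha^k\otimes u_0$.

The class of the base point is $W$-invariant. The reflection acts by $(-1)^k$ on both $y_\alpha^k$ and $u_0$, so the image of this class is invariant too.
\end{proof}

\begin{lemma}\label{lem: simple}
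If $\alpha$ is simple, then $S_\alpha\cdot\iota(H_V(s))=S_\alpha\cdot\cJ_V^\alpha$, and $\kappa$ commutes with the reflection in $\alpha$.
\end{lemma}

\begin{proof}
Put $L=L_\alpha$. We have maps
\begin{equation}\label{eq: zigzag}
H_V(s)\longleftarrow H_*^T(s;i_L^!\cS_V)\longrightarrow H_*^T(s;\Res_L\cS_V),
\end{equation}
where the last two groups are formed on $\Gr_L$. The stabilizer of any point of $\Gr\setminus\Gr_L$ lies in the kernel of a root $\beta\neq\pm\alpha$. So the left map is an isomorphism over $S_\alpha$.

For the right map, let $\cG$ be the pullback of $\widetilde{\DD\cS_V}$ to $\Gr_Q$ under $c\mapsto(q(c),sc)$. The map $q$ is $L(\cK)$-equivariant, so base change gives
$$q_!\cG=\phi_s^*\DD\Res_L\cS_V,\qquad\cG|_{\Gr_L}=\phi_s^*\DD i_L^!\cS_V.$$
Over a projective subvariety $X\subseteq\Gr_L$, the complex $\cG$ has support of finite type. The right map is the map of Fact \ref{fact: localization} for $\DD\cG$ and the closed embedding $X\subseteq q^{-1}(X)$. It is therefore also an isomorphism over $S_\alpha$.

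Both maps in \eqref{eq: zigzag} commute with the inclusions of the fixed points. By transitivity in Fact \ref{fact: Satake}, $\kappa$ is the composite
$$N_V\to H_T^*(i_0^!\Res_L\cS_V)\xrightarrow{\ \kappa_L\ }S\otimes V_0,$$
where $\kappa_L$ is the corresponding map for $L$. So \eqref{eq: zigzag} intertwines the embeddings $\iota$ for $G$ and for $L$. The first arrow in the composite comes from an $L$-equivariant morphism of sheaves, so it commutes with the reflection. Both claims now follow from Lemma \ref{lem: rank one} applied to $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro J}]
By Lemma \ref{lem: simple}, $\kappa$ is $W$-equivariant. Let $n\in N_G(T)\varpi^\Lambda$ represent $w\in\Lambda\rtimes W$. The translation $n:H_V(s)\to H_V(nsn^{-1})$ acts on $\C[\Lambda]\otimes N_V$ by $w$. Hence
\begin{equation}\label{eq: equivariance}
\iota\circ n=w\circ\iota.
\end{equation}
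Every root is $W$-conjugate to a simple root, and $w\cJ_V^\alpha=\cJ_V^{w\alpha}$ for $w\in W$. Lemma \ref{lem: simple} applies to all regular elements, including $nsn^{-1}$. It follows that $S_\alpha\cdot\iota(H_V(s))=S_\alpha\cdot\cJ_V^\alpha$ for every root $\alpha$.

By Corollary \ref{cor: free}, $H_V(s)$ is free over $S$, so it is the intersection of its localizations over the rings $S_\alpha$. Lemma \ref{lem: intersect} gives $\iota(H_V(s))=\cJ_V$. The remaining claims are in Corollary \ref{cor: free}.
\end{proof}

\section{The Isospectral Commuting Variety}\label{sec: commuting}

Let $\fZ$ be the closure of the image of
$$\check G/\check T\times\check T\times\ft\to\check G\times\check\fg\times\check T\times\ft,\qquad(h,x,y)\mapsto(hxh^{-1},\Ad(h)y,x,y).$$
Thus $\fX$ is the normalization of $\fZ$. The map is injective where $y$ is regular, so it is birational onto $\fZ$, and $\dim\fZ=\dim\check G+r$. It lifts to $\fX$ because its source is normal. Restriction to $h=1$ therefore embeds $\Mor_{\check G}(\fX,V)$ in $R\otimes V_0$. The image consists of those $f$ for which the rational map
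$$F(h,x,y)=h\cdot f(x,y)$$
is regular on $\fX$.

\begin{lemma}\label{lem: X rank one}
If $\check G$ has semisimple rank one, then $\Mor_{\check G}(\fX,V)=\cJ_V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible of highest weight $k\alpha^\vee$. Write $f=f_0u_0$, where $f_0\in R$ and $u_0$ spans $V_0$. By the Riemann extension theorem, $F$ is regular on $\fX$ if and only if it is bounded whenever $(g,\xi,x,y)$ stays in a compact set.

Identify $\check G/\check T$ with the orbit of $\diag(1,-1)$ in $\mathfrak{sl}_2$, and let $z$ be the point corresponding to $h$. The norm $\|z\|$ ranges over an interval $[c,\infty)$ with $c>0$. The noncentral part of $\xi$ is a nonzero constant times $y_\alpha z$. Up to a central isogeny, $x$ has $\SL_2$-component $\diag(b,b^{-1})$ with $b^2=x^{\alpha^\vee}$, and $g$ has $\SL_2$-component
$$\tfrac12(b+b^{-1})+\tfrac12(b-b^{-1})z.$$
Put $\epsilon=|y_\alpha|+|1-x^{\alpha^\vee}|$. For $(x,y)$ in a compact set, the pair $(g,\xi)$ stays in a compact set exactly when $\epsilon\|z\|$ is bounded.

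Up to a scalar, $h\cdot u_0$ is the image of $z^k$ under the projection $\Sym^k(\mathfrak{sl}_2)\to V$. This image is nonzero for every nonzero $z\in\mathfrak{sl}_2$. Indeed, for nilpotent $z$ it is a highest weight vector, and the multiples of any nonzero semisimple orbit are dense. By homogeneity, $\|h\cdot u_0\|$ is bounded above and below by positive multiples of $\|z\|^k$.

Thus $F$ is regular if and only if $|f_0|=O(\epsilon^k)$ locally on $\check T\times\ft$. This means that $f_0$ vanishes to order $k$ along the smooth subvariety with ideal $\fp_\alpha$, which is equivalent to $f_0\in\fp_\alpha^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro X}]
At a point of $\fZ$, the element $g$ centralizes $\xi$, and the semisimple parts of $g$ and $\xi$ are conjugate to $x$ and $y$. For fixed $y$, the element $\xi$ lies in one of finitely many orbits. The pairs $(g,\xi)$ over one orbit form a variety of dimension $\dim\check G$, and $g$ leaves finitely many choices for $x$. So the fibers of $\fX\to\ft$ have dimension at most $\dim\check G$.

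The open sets $\ft_\alpha=\Spec S_\alpha$ cover $\ft$ up to codimension two. By the bound on fibers, their preimages cover $\fX$ up to codimension two. Since $\fX$ is normal,
\begin{equation}\label{eq: Hartogs}
\Mor_{\check G}(\fX,V)=\bigcap_\alpha S_\alpha\cdot\Mor_{\check G}(\fX,V).
\end{equation}

Fix $\alpha$ and put $L=L_\alpha$. For $y\in\ft_\alpha$, the centralizer of $y$ lies in $\check L$. By the Jordan decomposition, the map
$$\check G\times^{\check L}\bigl(\check{\mathfrak l}\times_{\ft/W_L}\ft_\alpha\bigr)\to\check\fg\times_{\ft/W}\ft_\alpha$$
is bijective. Its target is normal, being a complete intersection that is smooth outside the locus where $\xi$ is not regular, which has codimension at least two. So the map is an isomorphism.

It follows that over $\ft_\alpha$ we have $\fZ=\check G\times^{\check L}\fZ_L$, where $\fZ_L$ is the corresponding variety for $\check L$. Hence $\fX=\check G\times^{\check L}\fX_L$ over $\ft_\alpha$. By Lemma \ref{lem: X rank one}, the term of \eqref{eq: Hartogs} indexed by $\alpha$ is $S_\alpha\cdot\cJ_V^\alpha$. Lemma \ref{lem: intersect} gives $\Mor_{\check G}(\fX,V)=\cJ_V$.

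Restriction to $h=1$ respects products. The description of $\C[\fX]$ follows from its isotypic decomposition and Theorem \ref{thm: intro J}.
\end{proof}

There is also an additive version. Let $\fX'$ be defined using pairs in $\check\fg\times\check\fg$. Let $J_V'\subseteq\C[\ft\times\ft]\otimes V_0$ be defined like $\cJ_V$, with $\fp_\alpha$ replaced by $(x_\alpha,y_\alpha)$, where $x_\alpha$ is the root $\alpha$ on the first factor. The proof above, with $\epsilon=|x_\alpha|+|y_\alpha|$, gives
\begin{equation}\label{eq: additive}
\Mor_{\check G}(\fX',V)=J_V'.
\end{equation}
We record the $y$-degree by $q$ and the $x$-degree by $t$, and write $\fm'$ for the ideal of the origin.

\begin{cor}\label{cor: symmetric}
There is a $W$-equivariant isomorphism $\cJ_V/\fm\cJ_V\cong J_V'/\fm'J_V'$ preserving the $y$-degree. The bigraded characters of $J_V'$ and of $(J_V'/\fm'J_V')^W$ are symmetric in $q$ and $t$.
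\end{cor}

\begin{proof}
The exponential map identifies the completions of the two rings and matches the ideals attached to each root. Completion is exact, so it also matches the two modules. Exchanging $x$ and $y$ preserves $J_V'$ and commutes with $W$.
\end{proof}

\section{Generators and Coxeter Elements}\label{sec: Cox}

We now prove Theorem \ref{thm: intro Cox} by specializing from a regular element of $T$ to an element of Coxeter type. Let $\gamma\in I^+$ be as in Theorem \ref{thm: paving}(2). Fix a $W$-stable open ball $D\subseteq T$ around $1$ and a regular $s\in D$. Fix also a Bott--Samelson datum with $\omega=1$. All galleries $\delta$ in this section satisfy $v_k=v_0$.

Consider the family
$$\cY=\{(u,c)\in I\times\Gamma:\ uc_0=c_k\}\to I.$$
In each argument below, we restrict $c_0$ to a large projective subvariety stable under $I$, or under $P_a$ when one simple affine root $a$ is involved. We also divide that group by a deep normal congruence subgroup. This makes all spaces finite-dimensional. The constructions are compatible with changing these choices, so we suppress them.

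As in Section \ref{sec: paving}, the part $\cY_\delta$ of $\cY$ over $\Gamma_\delta$ is isomorphic to $\Stab_I(v_0)\times\Gamma_\delta$. This is the product of $T$ with an affine space. So the classes $[\overline{\cY_\delta}]$ generate the Chow groups of $\cY$ and of all its open subvarieties. For $u\in I$, let
$$\zeta_\delta(u)\in H_{2d(\delta)}(Y(u))$$
be the refined Gysin restriction of $[\overline{\cY_\delta}]$ to the fiber over $u$ \cite[Chapters 6 and 19]{Fulton}. It is supported on $\overline{\Gamma_\delta}$. If $Z_\delta(u)$ is irreducible of dimension $d(\delta)$, the restriction of $\zeta_\delta(u)$ to $Z_\delta(u)$ is a positive multiple of the fundamental class.

By Theorem \ref{thm: paving} and triangularity, the classes $\zeta_\delta(s)$ form a basis of $H_*(Y(s))$. Likewise, the classes $\zeta_\delta(\gamma)$ with $\delta$ admissible form a basis of $H_*(Y(\gamma))$. For $u\in DI^+$, define
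$$\spe_u:H_*(Y(s))\to H_*(Y(u)),\qquad\zeta_\delta(s)\mapsto\zeta_\delta(u).$$
For a simple affine root $a$, define an operator on $H_*(Y(s))$ by
$$r_a=n_a\circ\spe_{n_a^{-1}sn_a}.$$

\begin{lemma}\label{lem: natural}
The maps $\spe_u$ and $r_a$ commute with endomorphisms of $\cF_\Gamma$. Suppose that $P_0=G(\cO)$ and that a shift of $\cS_V$ is a summand of $\cF_\Gamma$. Then $r_a$ acts on the summand $\cJ_V/(\mathbf y)\cJ_V$ as the reflection $s_a\in\Lambda\rtimes W$.
\end{lemma}

\begin{proof}
Over $DI^+$, each $\cY_\delta$ is the product of a ball and an affine space. So the classes $[\overline{\cY_\delta}]$ form a basis of the Borel--Moore homology of $\cY|_{DI^+}$. Therefore $\spe_u=\mathrm{res}_u\circ\mathrm{res}_s^{-1}$, where $\mathrm{res}$ denotes Gysin restriction to a fiber.

This homology group and its restriction maps are defined for any coefficient sheaf, by pulling back along $(u,c)\mapsto(c,uc)$ in Definition \ref{def: homology}. They are functorial in that sheaf, and so is translation by $n_a$. This proves the first claim.

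The classes and the restrictions to points of $D$ lift to $T$-equivariant homology. The fixed locus in $D\times\Gr$ is $D\times\Lambda$, and the coefficients are constant along $D$. So the localization of a class is independent of the point of $D$ to which we restrict it. Hence $\iota\circ\spe_{s'}=\iota$ for regular $s'\in D$. The second claim now follows from \eqref{eq: equivariance}.
\end{proof}

\begin{lemma}\label{lem: invariant}
We have $\spe_\gamma\circ\,r_a=\spe_\gamma$.
\end{lemma}

\begin{proof}
An element $u\in I$ acts on $P_a/I$ through a matrix $\left(\begin{smallmatrix}b&b'\\0&1\end{smallmatrix}\right)$, with $o=(1:0)$. If this matrix is not the identity, its second fixed point is $(b':1-b)$. This point is $o$ for $u=\gamma$, and $n_ao$ for $u=s$.

Choose a section of $P_a\to\PP^1$ on a Zariski neighborhood of $o$ and $n_ao$, with values $1$ and $n_a$ there. Composing, we obtain an open set $I^\circ\subseteq I$ containing $\gamma$ and $s$, and a morphism $p:I^\circ\to P_a$, such that
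$$p(\gamma)=1,\qquad p(s)=n_a,\qquad\sigma(u):=p(u)^{-1}up(u)\in I.$$
Translation by $p(u)$ identifies the pullback of $\cY$ along $\sigma$ with $\cY|_{I^\circ}$. Since $\sigma$ is a morphism of smooth varieties, it has a refined Gysin map. So in the Chow group of $\cY|_{I^\circ}$ we can write
$$\sigma^![\overline{\cY_\delta}]=\sum_{\delta'}m_{\delta'}[\overline{\cY_{\delta'}}].$$
The left side restricts to $p(u)\cdot\zeta_\delta(\sigma(u))$ on the fiber over $u$. Taking $u=s$ and $u=\gamma$ gives
$$r_a\zeta_\delta(s)=\sum_{\delta'}m_{\delta'}\zeta_{\delta'}(s),\qquad\zeta_\delta(\gamma)=\sum_{\delta'}m_{\delta'}\zeta_{\delta'}(\gamma).$$
Apply $\spe_\gamma$ to the first equation and compare with the second.
\end{proof}

\begin{lemma}\label{lem: span}
The classes $\zeta_\delta(s)$ with $\delta$ admissible span the quotient of $H_*(Y(s))$ by the images of all the operators $1-r_a$.
\end{lemma}

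\begin{proof}
Suppose that $\delta$ is not admissible. Choose $a$, $\delta'$, $\Sigma$ and $\rho$ as in Lemma \ref{lem: wall}, and put $s'=n_a^{-1}sn_a$. The fixed points of $s$ on $\PP^1$ are $o$ and $n_ao$. So $Z_\delta(s)$ lies in $\rho^{-1}(n_ao)=n_a\Gamma_{\delta'}$, and
$$Z_\delta(s)=n_aZ_{\delta'}(s').$$
The class $r_a\zeta_{\delta'}(s)=n_a\zeta_{\delta'}(s')$ is supported on $n_a\overline{\Gamma_{\delta'}}\subseteq\overline{\Gamma_\delta}$. Its restriction to $Z_\delta(s)$ is a nonzero multiple of the fundamental class. Since $\delta'<\delta$, the class $(1-r_a)\zeta_{\delta'}(s)$ is a nonzero multiple of $\zeta_\delta(s)$ plus a combination of classes with smaller index. The lemma follows by induction on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro Cox}]
By Lemma \ref{lem: invariant}, $\spe_\gamma$ factors through the quotient in Lemma \ref{lem: span}. It sends the spanning set of that lemma to a basis of $H_*(Y(\gamma))$. So it induces an isomorphism from the quotient to $H_*(Y(\gamma))$.

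We may assume that $V$ is irreducible and that $\cS_V$ is supported on the neutral component, since otherwise both sides of the theorem vanish. Choose a datum for which a shift of $\cS_V$ is a summand of $\cF_\Gamma$. Lemma \ref{lem: natural} gives
$$H_*(\gamma;\cS_V)\cong\bigl(\cJ_V/(\mathbf y)\cJ_V\bigr)_{W_{\mathrm{aff}}},$$
where $W_{\mathrm{aff}}$ is the subgroup of $\Lambda\rtimes W$ generated by the $s_a$.

Both sides are graded by $\pi_0(\Gr)$, and the isomorphism preserves this grading. The group $(\Lambda\rtimes W)/W_{\mathrm{aff}}$ permutes the graded pieces on the right simply transitively. So each piece is isomorphic to the coinvariants under all of $\Lambda\rtimes W$. These are $(\cJ_V/\fm\cJ_V)_W\cong(\cJ_V/\fm\cJ_V)^W$.
\end{proof}

\section{Haiman Modules for \texorpdfstring{$\GL_n$}{GLn}}

Let $G=\GL_n$, and let $\Gr^+$ be the space of lattices contained in $\cO^n$. It is a closed union of $I$-orbits, with fixed points $\varpi^\lambda\cO^n$ for $\lambda\in\Z_{\geq0}^n$.

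\begin{prop}\label{prop: positive}
The equivariant homology of $\Gr^+$ with coefficients in $\phi_s^!\cS_V$ is $J_V'$. The $x$-degree is the colength of the lattice.
\end{prop}

\begin{proof}
By Corollary \ref{cor: free}, this homology is a submodule of $\cJ_V$ with torsion-free quotient. By localization, it spans $\Frac(S)\otimes\C[x_1,\dots,x_n]\otimes V_0$. So it equals $\cJ_V\cap(\C[\mathbf x,\mathbf y]\otimes V_0)$. This intersection is $J_V'$, because $\fp_\alpha^k\cap\C[\mathbf x,\mathbf y]=(x_i-x_j,y_i-y_j)^k$ for the root $\alpha$ indexed by $(i,j)$.
\end{proof}

\subsection{Hilbert Series}

Fix $b_1,\dots,b_k\in\{0,\dots,n\}$ with sum $mn$, and put
$$V=\textstyle\bigwedge^{b_1}\C^n\otimes\cdots\otimes\bigwedge^{b_k}\C^n\otimes\det^{-m},\qquad\beta=\tfrac12\sum_pb_p(n-b_p).$$
A \emph{walk} is a sequence $\lambda^0,\dots,\lambda^k\in\Z^n$ with $\lambda^k=\lambda^0+(m,\dots,m)$, in which $\lambda^p-\lambda^{p-1}$ is the indicator vector of a $b_p$-element set $A_p$. Let $\operatorname{inv}(\lambda)$ be the number of triples $(p,i,j)$ with $i\in A_p$ and $j\notin A_p$ such that
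$$\lambda_i^{p-1}>\lambda_j^{p-1},\qquad\text{or}\qquad\lambda_i^{p-1}=\lambda_j^{p-1}\text{ and }i<j.$$
Put $\lambda_{n+1}^p=\lambda_1^p+1$. A walk is \emph{admissible} if for each $1\leq i\leq n$ there is a $p$ with $\lambda_i^p\leq\lambda_{i+1}^p$. Write $|\lambda^0|$ for the sum of the entries of $\lambda^0$.

\begin{cor}\label{cor: series}
The bigraded Hilbert series of $J_V'$ is
$$\frac1{(1-q)^n}\sum_{\lambda:\ \lambda^0\in\Z_{\geq0}^n}t^{|\lambda^0|}q^{\beta-\operatorname{inv}(\lambda)}.$$
The Poincar\'e polynomial of $(\cJ_V/\fm\cJ_V)^W$ in the $y$-degree is the sum of $q^{\beta-\operatorname{inv}(\lambda)}$ over the admissible walks with $|\lambda^0|=0$.
\end{cor}

\begin{proof}
Consider chains of lattices $\cL_0\supseteq\cdots\supseteq\cL_k$ with $\varpi\cL_{p-1}\subseteq\cL_p$ and $\dim\cL_{p-1}/\cL_p=b_p$. They are the galleries of a Bott--Samelson datum, whose parahorics are the stabilizers of standard lattices and the intersections of consecutive ones. The closing condition is $\cL_k=\varpi^m\gamma\cL_0$, and $\cF_\Gamma=\cS_V[2\beta]$.

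The $T$-fixed galleries with $v_k=v_0$ are the walks. The contribution of step $p$ to $d(\delta)$ is the number of positive affine root groups that fix $\varpi^{\lambda^{p-1}}\cO^n$ and move $\varpi^{\lambda^p}\cO^n$. Summing over $p$ gives $d(\delta)=\operatorname{inv}(\lambda)$. The $i$-th simple affine root group fixes $\varpi^{\lambda^p}\cO^n$ exactly when $\lambda_i^p\leq\lambda_{i+1}^p$, so the two notions of admissibility agree.

A cell of dimension $d$ has $y$-degree $\beta-d$. The first formula now follows from Theorem \ref{thm: paving}(1) and Proposition \ref{prop: positive}. The second follows from Theorems \ref{thm: paving}(2) and \ref{thm: intro Cox}.
\end{proof}

By \eqref{eq: additive}, the first formula is a positive expression for multiplicities in $\C[\fX']$. It should be compared with the alternating character formula of \cite{Ginzburg}, and with the expansions in LLT series of \cite{BHMPS}, which have the same shape.

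\begin{example}
Take $n=2$ and $b_1=b_2=1$. Then $V$ is the sum of the trivial and the three-dimensional representation, and $J_V'=\C[\mathbf x,\mathbf y]\oplus(x_1-x_2,y_1-y_2)$. Two walks start at each $\lambda^0$. Both have $\operatorname{inv}=1$, except that one of them has $\operatorname{inv}=0$ when $\lambda_2^0-\lambda_1^0\in\{0,1\}$. The Hilbert series is therefore
$$\frac1{(1-q)^2}\left(\frac2{(1-t)^2}-\frac{1-q}{1-t}\right).$$
There are three admissible walks with $|\lambda^0|=0$, of total weight $2+q$. They account for the generators $1$, $x_1-x_2$ and $y_1-y_2$.
\end{example}

\subsection{Tautological Bundles}

Let $X_n$ be the isospectral Hilbert scheme of $n$ points in $\C^2$. It is irreducible and normal \cite{Haiman}. Let $B$ be its tautological bundle of rank $n$. For a representation $U$ of $\GL_n$, let $U(B)$ be the associated bundle.

\begin{cor}\label{cor: tautological}
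Let $U$ be a polynomial representation of degree $l$, and put $V=U\otimes\Sym^l(\C^n)^*$. Then $H^0(X_n,U(B))$ is isomorphic to the equivariant homology of $\Gr^+$ with coefficients in $\phi_s^!\cS_V$.
\end{cor}

\begin{proof}
Since $X_n$ is irreducible and normal, the frame bundle of $B$ is the open subset of $\fX'\times\C^n$ on which the vector is cyclic for the commuting pair. A section of $U(B)$ is an equivariant map from this open set to $U$. We show that it extends to $\fX'\times\C^n$.

The pairs with no cyclic vector have codimension at least two in $\fX'$. Indeed, by the dimension count in Section \ref{sec: commuting}, we may assume that there is at most one coincidence $y_i=y_j$. Such a pair has a cyclic vector unless both matrices are scalar on the corresponding plane, and this last locus has codimension four.

It follows that any polar divisor of our map dominates $\fX'$. Over a generic diagonal pair, the map restricts to a torus-equivariant map $(\C^*)^n\to U$. Its components are multiples of the monomials given by the weights of $U$. These weights are nonnegative, so there are no poles.

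The center of $\GL_n$ forces the extended map to be homogeneous of degree $l$ in the vector. Hence $H^0(X_n,U(B))=\Mor_{\GL_n}(\fX',V)$. Now apply \eqref{eq: additive} and Proposition \ref{prop: positive}.
\end{proof}

For $U=\det^d$, this is the polynomial form of Kivinen's description of the sections of $\cO(d)$ \cite{Kivinen}. For $U=(\C^n)^{\otimes l}$, the space of sections is the polygraph ring $R(n,l)$ by \cite{Haiman2}.

\end{document}
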